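\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\p}{{\boldsymbol p}}
\newcommand{\uu}{{\boldsymbol u}}
\newcommand{\J}{{\boldsymbol J}}
\newcommand{\V}{{\boldsymbol V}}
\newcommand{\Sg}{{\boldsymbol\Sigma}}
\newcommand{\n}{{\boldsymbol{\hat n}}}
\newcommand{\m}{{\boldsymbol{\hat m}}}
\newcommand{\kk}{{\boldsymbol{\hat k}}}
\newcommand{\rh}{{\boldsymbol{\hat r}}}
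\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\lrd}{\overset{\leftrightarrow}{\partial}}

\begin{document}

\title{Huygens principle with pulsed-beam wavelets\\ for arbitrary surfaces and impulsive sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Hansen and Kaiser showed that the spherical wavelets in Huygens' principle can be traded for beams radiated by disks. Their representation requires the surface to be a sphere, excludes the observers in a shell around it, and reaches the time domain through a Gaussian smoothing of the pulse. We remove all three restrictions. First, their time-harmonic relation holds on every Lipschitz surface, with any Lipschitz field of disks avoiding the source and the observer. Second, we determine which compact families of beams can represent a point source with weights growing less than exponentially in the frequency. The fraction of the radiated power that can be reproduced tends to the fraction of rays from the source that are axes of beams in the family. Hence no choice of tempered weights lets the complex sphere carry an off-center \textsl{impulse}, and a family serving an open set of sources needs four parameters. Third, four parameters suffice. For every $C^{1,1}$ surface we construct one family of receiving and emitting disks which represents the retarded propagator $\delta(t-r)/r$ exactly, for \textsl{every} source inside and \textsl{every} observer outside. When the line of sight is nowhere tangent to the surface, a fraction $O(\om^{-2}\log^2(1/\eps))$ of the beams gives accuracy $\eps$ at frequency $\om$, and the total magnitude of these beams is bounded independently of $\om$.
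\end{abstract}

\tableofcontents

\section{Huygens principle on real and complex spheres}

Let $\Omega\subset\R^3$ be a bounded domain with Lipschitz boundary $S$ and outward unit normal $\n$. Throughout the paper, the emission and reception points satisfy
\[
\x_e\in\Omega,\qquad \x_r\notin\overline\Omega,\qquad r=|\x_r-\x_e|.
\]
The wave speed is $1$ and the frequency is $\om\ge0$. With $G_\om(\x)=e^{i\om|\x|}/|\x|$ and $g\lrd f=g\,\partial f-f\,\partial g$, Kirchhoff's form of Huygens' principle is
\begin{equation}\label{kir}
G_\om(\x_r-\x_e)=-\frac1{4\pi}\int_S\dd S\;G_\om(\x_r-\x)\,\lrd_n\,G_\om(\x-\x_e).
\end{equation}
Integration against a source density in $\x_e$ gives the corresponding formula for a general radiated field, so we shall mostly work with a point source.

When $S$ is the sphere $|\x|=R$, Hansen and Kaiser \cite[Theorem 1]{HK9} continued \eqref{kir} to the complex radius $\alpha=R+ia$:
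\begin{equation}\label{hk}
G_\om(\x_r-\x_e)=-\frac{\alpha^2}{4\pi}\int_{S^2}\dd\sigma(\n)\;G_\om(\x_r-\alpha\n)\,\lrd_\alpha\,G_\om(\alpha\n-\x_e)
\end{equation}
for $|\x_e|<R$ and $|\x_r|>|\alpha|$. Here $\dd\sigma$ is area on the unit sphere. The wavelets in \eqref{hk} are \textsl{beams}, each radiated by a disk of radius $a$, and their weights are amplitudes received locally by the disks. The result has three restrictions.
\begin{enumerate}
\item The surface must be a sphere. Other surfaces are deferred in \cite[Section 3]{HK9}, where it is expected that the area element will have to be continued analytically.
\item Observers in the shell $R<|\x_r|\le|\alpha|$ are excluded.
\item The integrand can grow exponentially in $\om$. For this reason the time-domain relation \cite[Theorem 2]{HK9} is proved for Gaussian pulses, and a pulsed-beam expansion of the propagator $\delta(t-r)/r$ itself is left open in \cite[Section 4]{HK9}.
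\end{enumerate}
Theorem \ref{T:surf} removes the first restriction. Theorem \ref{T:cost} shows that the third is shared by every family of beams with fewer than four parameters and radii bounded away from zero, whatever weights are used. Our main result, Theorems \ref{T:main} and \ref{T:time}, is a four-parameter Huygens principle free of all three restrictions. Theorem \ref{T:comp} gives its rate of compression.

\section{Complex points as real disks}

Let $\zeta(\z)=\sqrt{\z\cdot\z}$, with positive real part, for those $\z\in\C^3$ with $\z\cdot\z\notin(-\infty,0]$. On this open set
\[
G_\om(\z)=\frac{e^{i\om\zeta(\z)}}{\zeta(\z)}
\]
is holomorphic and satisfies $(\nabla^2+\om^2)G_\om=0$. The same equation holds for any other local branch of the square root. For real $\p$, the function $G_\om(\p-\z)=G_\om(\z-\p)$ is defined precisely when $\p$ is not on the disk
\[
\D(\z)=\{\p\in\R^3:\ |\p-\x|\le|\y|,\ (\p-\x)\cdot\y=0\},\qquad \z=\x+i\y.
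\]
It is the complex-source beam of Deschamps \cite{D71}, and $\D(\z)$ is its source \cite{K3}. If $\y\ne\boldsymbol0$, the \textsl{axis} of the beam is the oriented line through $\x$ in the direction of $\y$. To measure the decay away from the axis, let
\[
d(\p,\m)=\min_{s\ge0}|\p-s\m|
\]
be the distance from $\p$ to the ray along the unit vector $\m$.

\begin{lem}\label{L:disk}
Let $\p\in\R^3$, $\m\in S^2$ and $a>0$, and let $\xi-i\eta$ be a square root of $(\p-ia\m)^2$ with $\xi\ge0$. Then $|\eta|\le a$, with equality only if $\p\times\m=\boldsymbol0$. If $\xi>0$, then
\begin{equation}\label{gap}
a-\eta\ge\frac{a\,d(\p,\m)^2}{2(a^2+|\p|^2)}.
\end{equation}
\end{lem}

\begin{pf}
From $\xi^2-\eta^2=|\p|^2-a^2$ and $\xi\eta=a\,\p\cdot\m$ we get the spheroidal identity of \cite[Section 2]{HK9},
\[
a^2|\p\times\m|^2=(a^2+\xi^2)(a^2-\eta^2).
\]
This proves the first assertion, which in turn gives $\xi\le|\p|$. If $\p\cdot\m\ge0$, then $d=|\p\times\m|$ and
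$2a(a-\eta)\ge a^2-\eta^2\ge a^2d^2/(a^2+|\p|^2)$.
If $\p\cdot\m<0$, then $\eta<0$ and $d=|\p|$, so \eqref{gap} is immediate.
\end{pf}

The vector area element extends to $\C^3$ as the holomorphic 2-form
\[
\dd\Sg(\w)=(\dd w_2\wedge\dd w_3,\ \dd w_3\wedge\dd w_1,\ \dd w_1\wedge\dd w_2).
\]
On a surface $\w(s_1,s_2)$ it equals $\partial_1\w\times\partial_2\w\;\dd s_1\wedge\dd s_2$. For a holomorphic vector field $\V$,
\begin{equation}\label{div}
\dd(\V\cdot\dd\Sg)=(\nabla\cdot\V)\,\dd w_1\wedge\dd w_2\wedge\dd w_3.
\end{equation}
We shall use Stokes' theorem for Lipschitz chains \cite[Section 4.1]{F69} in the following form. Let $M$ be $S$ or $S\times S^2$, let $\theta$ be a smooth closed form of degree $\dim M$ on a smooth manifold $O$, and let $h:[0,1]\times M\to O$ be Lipschitz. Then
\begin{equation}\label{stokes}
\int_M h_0^*\theta=\int_M h_1^*\theta,
\end{equation}
the pullbacks being defined almost everywhere.

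\section{Generalized principle for arbitrary surfaces}

Define the vector field
\begin{equation}\label{J}
\begin{split}
\J(\w,\uu)={}&G_\om(\x_r-\w-\uu)\,\nabla_\w G_\om(\w-\x_e)\\
&-G_\om(\w-\x_e)\,\nabla_\w G_\om(\x_r-\w-\uu).
\end{split}
\end{equation}
It describes reception at $\w$ followed by emission from $\w+\uu$. It is holomorphic where $\x_e\notin\D(\w)$ and $\x_r\notin\D(\w+\uu)$, and there the Helmholtz equation gives
\begin{equation}\label{Jeq}
\nabla_\w\cdot\J=0,\qquad(\nabla_\uu^2+\om^2)\J=\boldsymbol0.
\end{equation}
In this section one disk does both jobs, so $\uu=\boldsymbol0$.

\begin{thm}\label{T:surf}
Let $\y:S\to\R^3$ be Lipschitz, and put $\z=\x+i\y(\x)$ for $\x\in S$. If neither $\x_e$ nor $\x_r$ lies on any of the disks $\D(\z)$, then
\begin{equation}\label{surf}
\boxed{\ G_\om(\x_r-\x_e)=-\frac1{4\pi}\int_S\J(\z,\boldsymbol0)\cdot\dd\Sg(\z).\ }
\end{equation}
\end{thm}

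\begin{pf}
The form $\J(\z,\boldsymbol0)\cdot\dd\Sg$ is closed by \eqref{div} and \eqref{Jeq}. For $0\le s\le1$ we have $\D(\x+is\y)\subset\D(\x+i\y)$, so the homotopy $h_s(\x)=\x+is\y(\x)$ stays in its domain. At $s=0$, \eqref{surf} is \eqref{kir}. Now apply \eqref{stokes}.
\end{pf}

The disks may thus vary in size and inclination, and nothing about $S$ has to be analytic. If $S$ is $C^2$ with principal curvatures $\kappa_1,\kappa_2$ (positive on a sphere), the choice $\y=a\n$ gives tangent disks, and
\[
\dd\Sg=(1+ia\kappa_1)(1+ia\kappa_2)\,\n\,\dd S.
\]
For convex $\Omega$ these disks miss $\Omega$, so every $\x_e\in\Omega$ is allowed however large $a$ is. For the sphere, $\dd\Sg=\alpha^2\n\,\dd\sigma$ and we recover \eqref{hk}.

\medskip\noindent{\bf Remark.} The condition on the disks cannot be dropped. In \eqref{hk} take $a>0$, $\om=0$, $\x_e=\boldsymbol0$ and $R<r<|\alpha|$. With $v=\n\cdot\x_r/r$ and $\zeta^2=r^2+\alpha^2-2\alpha rv$, the right side is
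\[
\frac12\int_{-1}^1\frac{r(r-\alpha v)}{\zeta^3}\,\dd v=\frac1r\Bigl(1-\frac a{\sqrt{|\alpha|^2-r^2}}\Bigr)\ne\frac1r.
\]
Indeed, a primitive of the integrand is $(rv-\alpha)/(r\zeta)$, and the extra term comes from its jump at $v=R/r$.

\medskip
Exact expansions in complex-source beams go back to Norris \cite{N86} and Heyman \cite{H89}, who treated a point source at the center of a sphere. General sources were expanded by means of spherical harmonics in \cite{NH97,HN97}. The later work \cite{HK11,TPB11} and the review \cite{MM15} are also based on spheres. The device used in the proof above, that Green's form remains closed in complex space, is classical. See \cite{K91} for the Laplace and Dirac equations and \cite[Appendix B]{AS20} for the planar Helmholtz equation. Complex deformations of unbounded boundaries are used for scattering computations in \cite{E24}.

\section{Which families of beams can carry an impulse?}

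The integrand of \eqref{surf} can still grow exponentially in $\om$. One might hope to cure this with better disks or better weights. We now determine when that is possible.

Let $Z\subset\C^3$ be any compact set on which $\im\z\ne\boldsymbol0$, and fix an integer $N\ge0$. A \textsl{superposition of beams from $Z$}, with multipoles up to order $N$, is a field
\[
F_\mu(\x_r)=\sum_{|\gamma|\le N}\int_Z e^{-\om|\im\z|}\,\partial_\z^\gamma G_\om(\x_r-\z)\,\dd\mu_\gamma(\z).
\]
The $\mu_\gamma$ are complex measures, which may depend in any way on $\om$ and on the source. Write $\|\mu\|$ for the sum of their total variations. The exponential factor gives the radiation pattern of each undifferentiated beam the peak magnitude $1$. As $L\to\infty$ we have $F_\mu(L\kk)=L^{-1}e^{i\om L}(\F_\mu(\kk)+o(1))$, where
\[
\F_\mu(\kk)=\sum_{|\gamma|\le N}\int_Z e^{-\om|\im\z|}\,\partial_\z^\gamma e^{-i\om\kk\cdot\z}\,\dd\mu_\gamma(\z).
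\]
Define the relative error $\eps(\mu)$ in reproducing the point source by
\[
\eps(\mu)^2=\frac1{4\pi}\int_{S^2}\bigl|e^{-i\om\kk\cdot\x_e}-\F_\mu(\kk)\bigr|^2\dd\sigma(\kk).
\]
It vanishes for any representation which is exact outside some ball. The directions of the axes passing through $\x_e$ form the compact set
\[
E(\x_e)=\{\m\in S^2:\ \x_e+\lambda\m\in Z\ \text{for some $\lambda$ with}\ \im\lambda>0\},
\]
whose area we denote by $|E(\x_e)|$.

\begin{thm}\label{T:cost}
{\rm(a)} If $E(\x_e)\ne S^2$, there is $\kappa>0$ such that, for all large $\om$, $\eps(\mu)=0$ implies $\|\mu\|\ge e^{\kappa\om}$.

\noindent{\rm(b)} If $B(\om)/\om\to\infty$ and $\om^{-1}\log B(\om)\to0$, then
\begin{equation}\label{cost}
\boxed{\ \lim_{\om\to\infty}\ \Bigl(\inf_{\|\mu\|\le B(\om)}\eps(\mu)^2\Bigr)=1-\frac{|E(\x_e)|}{4\pi}.\ }
\end{equation}
{\rm(c)} If $Z$ has four-dimensional Hausdorff measure zero, then $|E(\x_e)|=0$ for almost every $\x_e$.
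\end{thm}

\begin{pf}
For (a) and (b), translate so that $\x_e=\boldsymbol0$ and write $E=E(\boldsymbol0)$.

\textsl{Lower bound.} Let $Q\subset S^2\setminus E$ be compact with $|Q|>0$. For $\m\in Q$ we test the pattern against
\[
\phi_\m(\kk)=\frac\om{2\pi}e^{\om(\kk\cdot\m-1)},\qquad\int_{S^2}\phi_\m\,\dd\sigma=1-e^{-2\om}.
\]
The formula for the spherical mean of a plane wave, continued to complex arguments, gives the entire function
\[
H_\m(\z)\equiv\int_{S^2}e^{-i\om\kk\cdot\z}\phi_\m(\kk)\,\dd\sigma(\kk)
=2\om e^{-\om}\,\frac{\sin\om\zeta}{\om\zeta},\qquad\zeta^2=(\z+i\m)^2.
\]
For $\z=\x+i\y\in Z$, Lemma \ref{L:disk} gives
\[
|\im\zeta|\le|\y+\m|\le|\y|+1.
\]
Equality in both places would force $\y=|\y|\m$ and $\x\times\m=\boldsymbol0$, that is, $\m\in E$. Now $|\im\zeta|$ is independent of the choice of root and is continuous. By compactness there is $\kappa>0$ such that $|\im\zeta|\le|\y|+1-2\kappa$ for all $\m\in Q$ and all $\z$ in a neighborhood of $Z$. Since $|\sin v/v|\le e^{|\im v|}$, we have $|H_\m(\z)|\le2\om e^{\om(|\y|-2\kappa)}$ there. Cauchy's inequalities on polydisks of radius $1/\om$ then give, for large $\om$,
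\[
e^{-\om|\y|}\,|\partial^\gamma H_\m(\z)|\le C\om^{N+1}e^{-2\kappa\om}\qquad(\z\in Z,\ \m\in Q,\ |\gamma|\le N).
\]
Put $\Phi=\int_Q\phi_\m\,\dd\sigma(\m)$. Then $0\le\Phi\le1$ and $\int\Phi\,\dd\sigma=|Q|(1-e^{-2\om})$, so $\int\Phi^2\dd\sigma\le|Q|$. The Schwarz inequality applied to $\int(1-\F_\mu)\Phi\,\dd\sigma$ yields
\begin{equation}\label{lower}
\eps(\mu)\ge\Bigl(\frac{|Q|}{4\pi}\Bigr)^{1/2}\Bigl(1-e^{-2\om}-C\om^{N+1}e^{-2\kappa\om}\|\mu\|\Bigr).
\end{equation}
As $S^2\setminus E$ is open, this proves (a). Letting $\om\to\infty$ and then $|Q|\to4\pi-|E|$ proves the lower bound in (b).

\textsl{Upper bound.} If $E$ is empty, take $\mu=0$. Otherwise, the pairs $(\m,\lambda)$ with $\lambda\m\in Z$ and $\im\lambda>0$ form a nonempty compact set. We can therefore choose a Borel function $\lambda$ on $E$ with $\lambda(\m)\m\in Z$, taking values in a compact convex subset $K$ of the open upper half-plane. Extend it to $S^2$ by a constant in $K$. Let $\mu_0$ be the image under $\m\mapsto\lambda(\m)\m$ of the measure
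\[
\frac{\om\lambda(\m)}{2\pi i}\,e^{i\om\re\lambda(\m)}\,\dd\sigma(\m)\quad\text{on }E,
\]
and let the other $\mu_\gamma$ vanish. Then $\|\mu\|\le C\om\le B(\om)$ for large $\om$, and
\[
\F_\mu(\kk)=\int_E T\bigl(\lambda(\m),1-\kk\cdot\m\bigr)\dd\sigma(\m),\qquad
T(\lambda,v)=\frac{\om\lambda}{2\pi i}\,e^{i\om\lambda v}.
\]
For constant $\lambda$, the integral of $T(\lambda,1-\kk\cdot\m)$ over $S^2$ is $1-e^{2i\om\lambda}$. For $\lambda\in K$ and $v\ge0$ we have $|T|+|\partial_\lambda T|\le C\om e^{-c\om v}$ with $c>0$. Hence
\begin{multline*}
\bigl|\F_\mu(\kk)-1_E(\kk)(1-e^{2i\om\lambda(\kk)})\bigr|\\
\le C\int_{S^2}\om e^{-c\om(1-\kk\cdot\m)}\bigl(|1_E(\m)-1_E(\kk)|+|\lambda(\m)-\lambda(\kk)|\bigr)\dd\sigma(\m).
\end{multline*}
The right side is uniformly bounded, and it tends to zero at every common Lebesgue point of $1_E$ and $\lambda$. Thus $\F_\mu\to1_E$ in $L^2(S^2)$, which completes (b).

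For (c), the set of pairs $(\x_e,\m)$ with $\m\in E(\x_e)$ is the image of $Z\times\R$ under the locally Lipschitz map $(\x+i\y,s)\mapsto(\x+s\y,\,\y/|\y|)$. Since $Z\times\R$ has five-dimensional measure zero, this image is a null set in $\R^3\times S^2$. Fubini's theorem finishes the proof.
\end{pf}

For the complex sphere all axes pass through the center. Thus $E(\boldsymbol0)=S^2$, which is the case treated in \cite{N86,H89}. For any other source $E(\x_e)$ has just two points, and by \eqref{cost} subexponential weights do asymptotically no better than the zero field.

Here is the meaning of this in the time domain. Suppose that the wave $g(t-r)/r$, with $g$ real, is a superposition of pulsed beams from $Z$ with \textsl{tempered} weights. By this we mean that $\hat g(\om)G_\om(\x_r-\x_e)=F_{\mu}(\x_r)$ for large $|\x_r|$, with $\|\mu\|$ bounded by a polynomial in $\om$. If $E(\x_e)\ne S^2$, part (a) forces $\hat g$ to decay exponentially, so $g$ is real-analytic. This excludes the impulse, and also every nonzero pulse which vanishes before some starting time. The failure observed numerically in \cite[Section 4]{HK9} therefore cannot be repaired by changing the weights. By (c), neither can it be repaired by changing the surface or the disks in Theorem \ref{T:surf}, so long as the radii stay positive.

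Testing against wave packets to locate the rays of a field is a standard idea of microlocal analysis \cite{CF78}. An analogous exponential growth of coefficients is known for expansions in real point sources \cite{BB8}.

\section{Huygens principle with beams in all directions}\label{S:main}

Theorem \ref{T:cost} tells us to supply a beam for every ray. We index the beams by
\[
(\x,\m)\in\Lambda\equiv S\times S^2,\qquad\dd\Lambda=\dd S(\x)\,\dd\sigma(\m),
\]
and we separate reception from emission. Let $\alpha_e,\alpha_r:\Lambda\to\C$ be Lipschitz functions with
\[
a_e\equiv\im\alpha_e\ge0,\qquad a_r\equiv\im\alpha_r\ge0,
\]
and put
\begin{equation}\label{wz}
\w=\x-\alpha_e\m,\qquad\z=\x+\alpha_r\m,\qquad\lambda=\alpha_e+\alpha_r.
\end{equation}
The disk $\D(\w)$, of radius $a_e$, will receive the wave from $\x_e$. The disk $\D(\z)$, of radius $a_r$, will emit a beam to $\x_r$. Both are centered on the line $\x+\R\m$ and orthogonal to it. Call the pair $(\x_e,\x_r)$ \textsl{admissible} if
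\begin{equation}\label{adm}
\x_e\notin\D(\x-s\alpha_e\m)\quad\text{and}\quad\x_r\notin\D(\x+s\alpha_r\m)
\end{equation}
for all $(\x,\m)\in\Lambda$ and $0\le s\le1$. By compactness, admissibility survives small changes of $\x_e,\x_r$ and uniformly small changes of $\alpha_e,\alpha_r$.

Between the two disks lies the complex displacement $\z-\w=\lambda\m$. We compensate for it by a second application of Huygens' principle. Regard $\w,\lambda,\m$ for the moment as independent variables. For a holomorphic function $f(\uu)$, define a 2-form in $(\lambda,\m)\in\C\times S^2$ by
\begin{equation}\label{N}
\mathcal N[f]=\frac{e^{i\om\lambda}}{4\pi}\Bigl\{\bigl[(1-i\om\lambda)f+\lambda\,\m\cdot\nabla f\bigr]\sigma
+\dd\lambda\wedge\bigl[(\m\times\dd\m)\cdot\nabla f\bigr]\Bigr\},
\end{equation}
where $\sigma$ is the area form of $S^2$ and $f,\nabla f$ are evaluated at $\uu=\lambda\m$. With $\J$ as in \eqref{J}, set
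\begin{equation}\label{Theta}
\Theta=-\frac1{4\pi}\sum_{j=1}^3\dd\Sigma_j(\w)\wedge\mathcal N[J_j(\w,\cdot)].
\end{equation}
This is a smooth 4-form on the open set
\[
O=\{(\w,\lambda,\m)\in\C^3\times\C\times S^2:\ \x_e\notin\D(\w),\ \x_r\notin\D(\w+\lambda\m)\}.
\]
Substituting \eqref{wz} turns $\Theta$ into a density $I_\om(\x,\m)\,\dd\Lambda$ on $\Lambda$.

\begin{thm}\label{T:main}
{\rm(a)} For every Lipschitz surface $S$ and every admissible pair,
\begin{equation}\label{main}
\boxed{\ G_\om(\x_r-\x_e)=\int_\Lambda I_\om\,\dd\Lambda.\ }
\end{equation}
The integrand has the form
\begin{equation}\label{I}
I_\om=e^{i\om\psi}\sum_{j=0}^2(-i\om)^jq_j,\qquad\psi=\zeta(\w-\x_e)+\lambda+\zeta(\x_r-\z),
\end{equation}
where the $q_j$ are bounded functions on $\Lambda$, independent of $\om$. Moreover, for some $c>0$,
\begin{equation}\label{psi}
\im\psi\ge c\,(a_ed_e^2+a_rd_r^2)\ge0,
\end{equation}
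where $d_e=d(\re\w-\x_e,\m)$ and $d_r=d(\x_r-\re\z,\m)$. The bounds are locally uniform in $(\x_e,\x_r)$.

\noindent{\rm(b)} Let $S$ be of class $C^{1,1}$, and choose $\rho>0$ so that $S$ has interior and exterior tangent balls of radius $\rho$ at every point. If
\begin{equation}\label{whole}
\alpha_e=\alpha_r=\rho\Bigl(-\nu+\frac i2\,\nu^2\Bigr),\qquad\nu=\m\cdot\n(\x),
\end{equation}
then every pair with $\x_e\in\Omega$ and $\x_r\notin\overline\Omega$ is admissible.
\end{thm}

\begin{pf}
We first show that $\mathcal N[f]$ is closed when $(\nabla^2+\om^2)f=0$. Near a point with $\lambda\ne0$, let $\Gamma(\uu)=e^{i\om\zeta}/\zeta$, using the local branch of $\zeta=\sqrt{\uu\cdot\uu}$ which equals $\lambda$ at $\uu=\lambda\m$. By \eqref{div}, the form $(\Gamma\nabla f-f\nabla\Gamma)\cdot\dd\Sg(\uu)$ is closed. Under the substitution $\uu=\lambda\m$,
\begin{gather*}
\Gamma=\frac{e^{i\om\lambda}}\lambda,\qquad
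\nabla\Gamma=\frac{(i\om\lambda-1)e^{i\om\lambda}}{\lambda^2}\,\m,\\
\dd\Sg(\uu)=\lambda^2\m\,\sigma+\lambda\,\dd\lambda\wedge(\m\times\dd\m),
\end{gather*}
so this form becomes $4\pi\mathcal N[f]$. Hence $\dd\mathcal N[f]=0$ for $\lambda\ne0$. Since \eqref{N} is smooth across $\lambda=0$, the same holds there.

By \eqref{Jeq}, this applies to each $f=J_j(\w,\cdot)$. Only the derivatives in $\w$ therefore contribute to $\dd\Theta$, and since $\J$ is holomorphic,
\[
\dd\Theta=-\frac1{4\pi}\,\dd w_1\wedge\dd w_2\wedge\dd w_3\wedge\mathcal N[\nabla_\w\cdot\J]=0.
\]
By \eqref{adm}, the Lipschitz homotopy
\[
h_s(\x,\m)=\bigl(\x-s\alpha_e\m,\ s(\alpha_e+\alpha_r),\ \m\bigr),\qquad0\le s\le1,
\]
stays in $O$. At $s=1$ it gives $I_\om\,\dd\Lambda$. At $s=0$ it gives
\[
h_0^*\Theta=-\frac1{4\pi}\,\J(\x,\boldsymbol0)\cdot\n\;\dd S\;\frac{\dd\sigma}{4\pi},
\]
whose integral is $G_\om(\x_r-\x_e)$ by \eqref{kir}. Now \eqref{main} follows from \eqref{stokes}.

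Write $\zeta_e=\zeta(\w-\x_e)$ and $\zeta_r=\zeta(\x_r-\z)$. The quantities $\J$ and $\nabla_\uu\J$ are $e^{i\om(\zeta_e+\zeta_r)}$ times polynomials in $\om$ of degrees at most one and two. This gives \eqref{I}. The coefficients are bounded because $\zeta_e,\zeta_r$ are continuous and nonzero on the compact set $\Lambda$, and $\alpha_e,\alpha_r$ have bounded derivatives. Next,
\[
\im\psi=(a_e+\im\zeta_e)+(a_r+\im\zeta_r),
\]
while $\w-\x_e$ and $\x_r-\z$ have the imaginary parts $-a_e\m$ and $-a_r\m$. Applying \eqref{gap} to each bracket proves \eqref{psi}; a bracket whose radius is zero simply vanishes.

For (b), the normal $\n$ is Lipschitz, and hence so is \eqref{whole}. Let $B_\pm$ be the closed balls of radius $\rho$ centered at $\x\pm\rho\n$. Then $B_-\subset\overline\Omega$ and $B_+\cap\Omega=\emptyset$. The disk $\D(\z)$ has radius $\rho\nu^2/2$ and center $\x-\rho\nu\m$. The distance from this center to that of $B_-$ is
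\[
\rho\,|\n-\nu\m|=\rho\sqrt{1-\nu^2}\le\rho-\rho\nu^2/2,
\]
so $\D(\z)\subset B_-$. Reflection through $\x$ gives $\D(\w)\subset B_+$. The disks in \eqref{adm} are obtained by contracting these two toward $\x$, so by convexity they remain in the same balls. Since $\x_r\notin B_-$ and $\x_e\notin B_+$, the pair is admissible.
\end{pf}

In \eqref{whole} the receiving disks lie outside the surface, where there are no sources, and the emitting disks lie inside, where there are no observers. This is what eliminates the excluded shell. The disks depend on $S$ and $\rho$ alone, and their radii are positive unless $\m$ is tangent to $S$.

The weights are local, as in \eqref{hk}. By \eqref{Theta}, $I_\om$ is a linear combination of the products
\[
\partial^\gamma G_\om(\x_r-\z)\;\partial^{\gamma'}G_\om(\w-\x_e),\qquad|\gamma|\le2,\quad|\gamma'|\le1,
\]
with coefficients independent of $\x_e$ and $\x_r$. For a general source, $G_\om(\w-\x_e)$ is replaced by the continued field $F_\om(\w)$, which is the amplitude received by $\D(\w)$ in the sense of \cite[Section 8]{HK9}.

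The simplest case has \textsl{fixed radii}: $\alpha_e=ia_e$ and $\alpha_r=ia_r$, with constants $a_e,a_r>0$. On any Lipschitz surface, a pair is then admissible if $\dist(\x_e,S)>a_e$ and $\dist(\x_r,S)>a_r$. Put $A=a_e+a_r$. Since $\dd\lambda=0$ and $\dd\Sg(\w)\wedge\sigma=\n\,\dd\Lambda$, equation \eqref{main} reads
\begin{equation}\label{fixed}
\begin{split}
G_\om(\x_r-\x_e)=-\frac{e^{-\om A}}{16\pi^2}\int_\Lambda\dd\Lambda\,
&\bigl[(1+\om A-iA\,\m\cdot\nabla_r)\,G_\om(\x_r-\x-ia_r\m)\bigr]\\
&\qquad\lrd_n\,G_\om(\x-ia_e\m-\x_e).
\end{split}
\end{equation}
Here $\nabla_r$ acts on $\x_r$, and $\partial_n$ acts on $\x$ with $\m$ fixed. In the notation of Theorem \ref{T:cost}, this is an exact representation with $N=2$ and $\|\mu\|=O(1+\om^2)$, and $Z$ is a Lipschitz image of $\Lambda$. The dimension four in Theorem \ref{T:cost}(c) is therefore sharp.

For constant $\lambda$, the form \eqref{N} is the integrand of \eqref{hk} with the source at the center, a variant of Norris' expansion \cite{N86}. Inserting it into \eqref{kir} gives the limiting case $a_e=0$ of \eqref{fixed}, in which the receivers are points. The pairing of an emitting and a receiving disk so that their imaginary displacements add appears in Kaiser's communication channels \cite{K1}. Summation over both positions and directions is the idea of phase-space beam expansions, developed for plane apertures in \cite{M97} and for volume sources in \cite{THM19}. A related decomposition of distributions by imaginary displacements in all directions is found in \cite[Section 8.4]{H83}. Theorem \ref{T:main} combines these features in an exact identity on a curved closed surface, with both disks free to vary.

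\section{Pulsed-beam representation of the wave propagator}

Since $\im\psi\ge0$, we can transform \eqref{main} to the time domain directly. For a real pulse $g$ with Fourier transform $\hat g(\om)=\int e^{i\om t}g(t)\,\dd t$, let
\[
\tilde g(\tau)=\frac1{2\pi}\int_0^\infty e^{-i\om\tau}\hat g(\om)\,\dd\om,\qquad g(t)=2\re\tilde g(t),
\]
be its analytic signal. For the impulse this is the Cauchy kernel $\mathcal C(\tau)=1/(2\pi i\tau)$, $\im\tau<0$. Define the \textsl{pulsed-beam wavelets}
\[
W(\x,\m;\tau)=\sum_{j=0}^2q_j(\x,\m)\,\mathcal C^{(j)}\bigl(\tau-\psi(\x,\m)\bigr).
\]

\begin{thm}\label{T:time}
Let $(\x_e,\x_r)$ be admissible. In particular, it may be any pair separated by a $C^{1,1}$ surface carrying the disks \eqref{whole}.

\noindent{\rm(a)} For $\im\tau<0$, $W$ is bounded on $\Lambda$ and $\int_\Lambda W\,\dd\Lambda=\mathcal C(\tau-r)/r$. Hence, as distributions in $t$,
\begin{equation}\label{prop}
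\boxed{\ \frac{\delta(t-r)}r=\lim_{\eps\downarrow0}\,2\re\int_\Lambda W(\x,\m;t-i\eps)\,\dd\Lambda.\ }
\end{equation}
{\rm(b)} Let $g$ be real, continuous and integrable, with $(1+\om^2)\hat g$ integrable. Then for all real $t$,
\begin{equation}\label{pulse}
\frac{g(t-r)}r=2\re\int_\Lambda\sum_{j=0}^2q_j\,\tilde g^{(j)}(t-\psi)\,\dd\Lambda,
\end{equation}
and the integrand is bounded by $C\int(1+\om^2)|\hat g|\,\dd\om$.

\noindent{\rm(c)} For fixed radii, the first assertion of {\rm(a)} also holds for every real $\tau\ne r$.
\end{thm}

\begin{pf}
By \eqref{I} and \eqref{psi}, $|I_\om|\le C(1+\om^2)$ on $\Lambda$. Multiply \eqref{main} by $e^{-i\om\tau}/2\pi$ for (a), or by $e^{-i\om t}\hat g(\om)/2\pi$ for (b), and integrate over $\om>0$. The double integrals converge absolutely, and Fubini's theorem gives the identities and the bounds. Equation \eqref{prop} follows because $2\re\mathcal C(t-i\eps)=\eps/(\pi(t^2+\eps^2))$ tends to $\delta(t)$.

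For (c), suppose $\psi(\x,\m)$ is real. Then $d_e=d_r=0$ by \eqref{psi}, so $\x_e=\x-s_e\m$ and $\x_r=\x+s_r\m$ with $s_e,s_r>0$. It follows that
\[
\psi=(s_e-ia_e)+i(a_e+a_r)+(s_r-ia_r)=r.
\]
Thus for real $t\ne r$, compactness bounds $|t-\psi|$ away from zero. As $|t-i\eps-\psi|\ge|t-\psi|$, we can let $\eps\downarrow0$ under the integral.
\end{pf}

Part (b) covers every compactly supported $C^3$ pulse. Applying it to $g=\varrho(\x_e,\cdot)$ and integrating over $\x_e$, with the disks \eqref{whole}, represents the field of any source $\varrho\in C^3_c(\Omega\times\R)$ throughout the exterior. Part (c) shows that for fixed radii the failure interval of \cite{HK9} is reduced to the arrival time $t=r$, where the propagator itself is singular.

There is also a form treating emission and reception symmetrically. Let $\tilde P(\z,\tau)=\mathcal C(\tau-\zeta(\z))/\zeta(\z)$. Take fixed radii, choose $b_e>a_e$ and $b_r>a_r$, and put $\eps=b_e+b_r-A$. Multiply \eqref{fixed} by $e^{-\om\eps}$ and write $e^{-\om(A+\eps)}=e^{-\om b_r}e^{-\om b_e}$. By Lemma \ref{L:disk}, both factors of the integrand now decay exponentially for $\om>0$. The convolution theorem therefore gives
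\begin{multline*}
\tilde P(\x_r-\x_e,\,t_r-t_e-i\eps)=-\frac1{16\pi^2}\int_\Lambda\dd\Lambda\int_{-\infty}^\infty\dd t\\
\bigl[\mathcal L\tilde P(\x_r-\z,\,t_r-t-ib_r)\bigr]\,\lrd_n\,\tilde P(\w-\x_e,\,t-t_e-ib_e),
\end{multline*}
where $\mathcal L=1+iA(\partial_{t_r}-\m\cdot\nabla_r)$. This is the counterpart of the reproducing relation \cite[Theorem 2]{HK9}, with both Gaussian durations equal to zero.

\section{Compressed representations of radiation fields}

The quantity $\Delta=(d_e^2+d_r^2)^{1/2}$ measures by how much a pair of disks misses the source behind it and the observer ahead of it. It is a Lipschitz function on $\Lambda$ and does not depend on the radii $a_e,a_r$. We shall keep only the beams in
\[
\Lambda_s=\{(\x,\m)\in\Lambda:\ \Delta\le s\}.
\]
Let $\ell$ be the full line through $\x_e$ and $\x_r$, with direction $\rh=(\x_r-\x_e)/r$. Call $\ell$ \textsl{regular} if the part of $S$ within distance $s$ of $\ell$ has area $O(s^2)$.

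\begin{thm}\label{T:comp}
Let $(\x_e,\x_r)$ be admissible, let $\ell$ be regular, and suppose $a_e,a_r>0$ on $\Lambda_0$. Then there are positive constants $s_0,c,C$ such that, for all $\om\ge0$ and $0<s\le s_0$, the set $\Lambda_s$ has measure at most $Cs^4$ and
\begin{equation}\label{comp}
\boxed{\ \Bigl|G_\om(\x_r-\x_e)-\int_{\Lambda_s}I_\om\,\dd\Lambda\Bigr|\le Ce^{-c\om s^2},\qquad
\int_{\Lambda_s}|I_\om|\,\dd\Lambda\le C.\ }
\end{equation}
If $a_e,a_r>0$ on all of $\Lambda$, then also $\int_\Lambda|I_\om|\,\dd\Lambda\le C$.
\end{thm}

\begin{pf}
If $(\x,\m)\in\Lambda_s$, the line $\x+\R\m$ passes within $s$ of both points:
\[
|(\x_e-\x)\times\m|\le s,\qquad|(\x_r-\x)\times\m|\le s.
\]
Hence $|\rh\times\m|\le2s/r$, so $\m$ is within $3s/r$ of $\rh$ or of $-\rh$. Consequently
\[
\dist(\x,\ell)=|(\x_e-\x)\times\rh|\le s+\frac{3s}r\diam\Omega.
\]
Since $\ell$ is regular, $\Lambda_s$ has measure $|\Lambda_s|\le Cs^4$ for all $s>0$. For fixed $c>0$ and all $\om>0$ this gives
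\begin{equation}\label{cake}
\int_\Lambda e^{-c\om\Delta^2}\dd\Lambda=\int_0^\infty e^{-v}\,\bigl|\Lambda_{\sqrt{v/(c\om)}}\bigr|\,\dd v\le\frac C{1+\om^2},
\end{equation}
where for $\om\le1$ we use the finiteness of $|\Lambda|$.

Suppose first that $a_e,a_r$ are positive everywhere, and hence bounded below. By \eqref{I} and \eqref{psi}, $|I_\om|\le C(1+\om^2)e^{-2c\om\Delta^2}$ for some $c>0$. Then \eqref{cake} yields
\[
\int_\Lambda|I_\om|\,\dd\Lambda\le C,\qquad\int_{\Lambda\setminus\Lambda_s}|I_\om|\,\dd\Lambda\le Ce^{-c\om s^2},
\]
and all the assertions follow from \eqref{main}.

In general, compactness gives $s_0>0$ such that $a_e,a_r>0$ on $\Lambda_{2s_0}$. Add $i\eps\max(\Delta-2s_0,0)$ to both $\alpha_e$ and $\alpha_r$. For small $\eps>0$ the pair remains admissible, $\Delta$ is unchanged, and both radii are positive everywhere. Thus \eqref{comp} holds for the modified disks. But the modification vanishes on a neighborhood of $\Lambda_{s_0}$, so the integrals in \eqref{comp} are the same for the modified and the original disks.
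\end{pf}

The hypotheses are mild. If $S$ is $C^1$ and $\ell$ is nowhere tangent to it, then $\ell$ meets $S$ in finitely many points, near each of which $S$ is a Lipschitz graph over the plane orthogonal to $\ell$. So $\ell$ is regular. On $\Lambda_0$ we have $\x\in\ell$ and $\m=\pm\rh$, so the radii in \eqref{whole} are then positive there. Theorem \ref{T:comp} therefore applies to the disks \eqref{whole} for \textsl{every} pair if $\Omega$ is convex. It applies for almost every pair in general, since by the area formula the tangent lines in any given direction form a null set.

For fixed radii it applies to almost every admissible pair on any Lipschitz surface. To see this, project the area of $S$ along a given direction. The result is a finite measure on a plane, whose Hardy--Littlewood maximal function is finite almost everywhere. Thus almost every line in that direction is regular.

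To reach a small error $\eps$ at high frequency, take $s^2=\log(C/\eps)/(c\om)$. The fraction of beams retained is then $O(\om^{-2}\log^2(1/\eps))$. For convex $\Omega$ and either choice of disks, $\Lambda_0$ is a single point: $\m=\rh$, and $\x$ is the point where the segment from $\x_e$ to $\x_r$ leaves $\Omega$. The retained beams thus all point toward the observer.

The second bound in \eqref{comp} has the best possible order, because $|G_\om(\x_r-\x_e)|=1/r$. By comparison, on a smooth convex surface the integral of the magnitude of Kirchhoff's integrand grows like $\om$, so \eqref{kir} relies on more and more destructive interference as the frequency rises. In \eqref{fixed} the amount of cancellation stays bounded.

\section{Some remarks}

\begin{enumerate}
\item The radii in \eqref{whole} tend to zero at grazing directions, and some degeneration of this kind is unavoidable. If a disk of radius at least $a_0>0$ lies in the ball $|\x|\le R$, its axis passes within $R-a_0$ of the center. For any compact family of such disks, $E(\x_e)\ne S^2$ when $|\x_e|>R-a_0$, and Theorem \ref{T:cost}(a) forces exponentially large weights.

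\item One can arrange that every beam points away from the source region. Let $h(\m)=\max_{\x\in S}\x\cdot\m$, a Lipschitz function, and take
\[
\alpha_e=ia_e,\qquad\alpha_r=h(\m)-\x\cdot\m+ia_r
\]
with positive constant radii. Each emitting disk then lies in a supporting plane of $\Omega$ and faces outward, as in \eqref{hk}. A pair is admissible if $\dist(\x_e,S)>a_e$ and $\dist(\x_r,S)>a_r+\diam\Omega$, and for such pairs \eqref{main} and \eqref{prop} hold.

\item Smoothness of $S$ entered Theorem \ref{T:main} only in part (b). On a general Lipschitz surface, \eqref{fixed} omits two layers, whose thicknesses $a_e$ and $a_r$ can be chosen as small as we please. The constants in Theorem \ref{T:comp} are independent of $\om$ and $s$, but they depend on the surface, the disks and the two points. We have not tried to optimize them.
\end{enumerate}

\begin{thebibliography}{THM19}

\bibitem[AS20]{AS20} R. C. Assier and A. V. Shanin, Analytical continuation of two-dimensional wave fields, arXiv:2008.10673.

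\bibitem[BB8]{BB8} A. H. Barnett and T. Betcke, Stability and convergence of the method of fundamental solutions for Helmholtz problems on analytic domains, J. Comput. Phys. 227 (2008), 7003--7026.

\bibitem[CF78]{CF78} A. C\'ordoba and C. Fefferman, Wave packets and Fourier integral operators, Comm. Partial Differential Equations 3 (1978), 979--1005.

\bibitem[D71]{D71} G. A. Deschamps, Gaussian beam as a bundle of complex rays, Electron. Lett. 7 (1971), 684--685.

\bibitem[E24]{E24} C. L. Epstein, L. Greengard, J. Hoskins, S. Jiang and M. Rachh, Coordinate complexification for the Helmholtz equation with Dirichlet boundary conditions in a perturbed half-space, arXiv:2409.06988.

\bibitem[F69]{F69} H. Federer, \textsl{Geometric Measure Theory}, Springer, 1969.

\bibitem[H83]{H83} L. H\"ormander, \textsl{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem[H89]{H89} E. Heyman, Complex source pulsed beam representation of transient radiation, Wave Motion 11 (1989), 337--349.

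\bibitem[HK9]{HK9} T. Hansen and G. Kaiser, Generalized Huygens principle with pulsed-beam wavelets, arXiv:0904.0683 (2009).

\bibitem[HK11]{HK11} T. B. Hansen and G. Kaiser, Huygens' principle for complex spheres, IEEE Trans. Antennas Propag. 59 (2011).

\bibitem[HN97]{HN97} T. B. Hansen and A. N. Norris, Exact complex source representations of transient radiation, Wave Motion 26 (1997), 101--115.

\bibitem[K1]{K1} G. Kaiser, Communication via holomorphic Green functions, arXiv:math-ph/0108006.

\bibitem[K3]{K3} G. Kaiser, Physical wavelets and their sources: Real physics in complex spacetime, arXiv:math-ph/0303027.

\bibitem[K91]{K91} M. Kol\'a\v r, Envelopes of holomorphy for solutions of the Laplace and Dirac equations, Comment. Math. Univ. Carolin. 32 (1991), 479--494.

\bibitem[M97]{M97} T. Melamed, Phase-space beam summation: A local spectrum analysis of time-dependent radiation, J. Electromagn. Waves Appl. 11 (1997).

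\bibitem[MM15]{MM15} E. Martini and S. Maci, Generation of complex source point expansions from radiation integrals, Prog. Electromagn. Res. 152 (2015), 17--31.

\bibitem[N86]{N86} A. N. Norris, Complex point-source representation of real point sources and the Gaussian beam summation method, J. Opt. Soc. Am. A 3 (1986), 2005--2010.

\bibitem[NH97]{NH97} A. N. Norris and T. B. Hansen, Exact complex source representations of time-harmonic radiation, Wave Motion 25 (1997), 127--141.

\bibitem[THM19]{THM19} R. Tuvi, E. Heyman and T. Melamed, Beam frame representation for ultrawideband radiation from volume source distributions: Frequency-domain and time-domain formulations, IEEE Trans. Antennas Propag. 67 (2019), no.~2.

\bibitem[TPB11]{TPB11} K. Tap, P. H. Pathak and R. J. Burkholder, Exact complex source point beam expansions for electromagnetic fields, IEEE Trans. Antennas Propag. 59 (2011).

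\end{thebibliography}

\end{document}
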